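# Borel summability for Navier–Stokes from one energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin and Tanveer proved that the small-time expansion of the Navier–Stokes flow in $\mathbb R^3$ with analytic data is Borel summable. We give a short, self-contained proof of this theorem and of the accompanying existence theorem. Along each complex ray of the Borel plane, each Fourier mode is a damped oscillator. Its energy inequality and one contraction give existence, analyticity and the exponential bound together. The proof also shows that the Borel transform is holomorphic in a parabola depending only on the analyticity width $\beta$ of the data. The Gevrey constant can therefore be taken to be $4/\beta^2$ for data of any size.

## 1. Introduction

### Setting

Consider
$$v_t-\Delta v=-\mathcal P[v\cdot\nabla v]+f(x),\qquad v(x,0)=v_0(x),\qquad x\in\mathbb R^3,$$
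where $v_0$ and $f$ are divergence free and $\mathcal P$ is the projection onto divergence-free fields. Write $v(x)=\int e^{ik\cdot x}\hat v(k)\,dk$, and let $P_k$ be the orthogonal projection onto $k^\perp$. In Fourier variables the problem is
$$\hat v_t+|k|^2\hat v=|k|\,Q(\hat v,\hat v)+\hat f,\qquad \hat v(0)=\hat v_0, \tag{1}$$
where
$$Q(g,h)(k)=-iP_k\int\Big(\frac{k}{|k|}\cdot g(k')\Big)\,h(k-k')\,dk',\qquad Q(g,h)(0)=0 .$$
We often suppress the variable $k$.

For $\mu>3$ and $b\ge0$, let $X_{\mu,b}$ be the Banach space of Borel functions $g:\mathbb R^3\to\mathbb C^3$ with
$$\|g\|_{\mu,b}=\sup_k\,(1+|k|)^\mu e^{b|k|}|g(k)|<\infty .$$
Put
$$I_\mu=\int_{\mathbb R^3}\frac{dk}{(1+|k|)^{\mu}}=\frac{8\pi}{(\mu-1)(\mu-2)(\mu-3)},\qquad c_\mu=2^\mu I_\mu .$$
The inequalities $|k|\le|k'|+|k-k'|$ and $(1+|k|)^\mu\le2^{\mu-1}\big[(1+|k'|)^\mu+(1+|k-k'|)^\mu\big]$ give
$$\|Q(g,h)\|_{\mu,b}\le c_\mu\|g\|_{\mu,b}\|h\|_{\mu,b}. \tag{2}$$

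Throughout, we assume
$$\mu>3,\qquad \beta\ge0,\qquad \hat v_0\in X_{\mu+2,\beta},\qquad \hat f\in X_{\mu,\beta}.$$
Set
$$\hat v_1=-|k|^2\hat v_0+|k|Q(\hat v_0,\hat v_0)+\hat f,\qquad a_0=\|\hat v_0\|_{\mu,\beta},\qquad a_1=\|\hat v_1\|_{\mu,\beta}.$$
The number $a_1$ is finite by (2) with $\mu+1$ in place of $\mu$. Fix any $\alpha>0$ such that
$$4c_\mu\sqrt{\pi/\alpha}\,\big(a_0+2a_1/\alpha\big)\le1, \tag{3}$$
and let $D=\{t\in\mathbb C\setminus\{0\}:\operatorname{Re}(1/t)>\alpha\}$. By a *solution on $[0,T]$* we mean a function that is bounded in $X_{\mu,0}$, is continuous in $t$ for each $k$, and satisfies (1).

In the Borel plane, define
$$b(p)=\beta-2|\operatorname{Im}\sqrt p\,|,\qquad \Omega=\{p:b(p)\ge0\}=\{p:|p|-\operatorname{Re}p\le\beta^2/2\}.$$
The choice of square root does not matter. For $\beta>0$, the set $\Omega$ is a closed convex region bounded by a parabola, and its interior contains $[0,\infty)$. For $\beta=0$, it is $[0,\infty)$. Note that
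$$b(p)\le b(sp)\le\beta\qquad(0\le s\le1). \tag{4}$$
Call a function *regular* if it is continuous on $\Omega$ and holomorphic in the interior of $\Omega$. For $\beta=0$ this just means continuous.

### The theorem

**Theorem.**

**(a) Existence and uniqueness.** *There is a function $\hat U(k,p)$, regular in $p$, with*
$$\|\hat U(p)\|_{\mu,b(p)}\le2a_1e^{\alpha|p|}\qquad(p\in\Omega), \tag{5}$$
*such that*
$$\hat v(t)=\hat v_0+\int_0^\infty e^{-p/t}\,\hat U(p)\,dp \tag{6}$$
*is a holomorphic map $D\to X_{\mu,\beta}$ solving (1). For every $T<1/\alpha$, it is the unique solution on $[0,T]$, and it is bounded there in $X_{\mu+2,\beta}$. Its inverse Fourier transform $v$ is a classical solution.*

**(b) Borel summability.** *Let $\beta>0$ and $M=2I_\mu a_1$. The inverse Fourier transform $U(x,p)$ of $\hat U$ is jointly holomorphic in*
$$\{(x,p)\in\mathbb C^3\times\mathbb C:\ |\operatorname{Im}x|+2|\operatorname{Im}\sqrt p\,|<\beta\}, \tag{7}$$
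*which is a neighbourhood of $\{|\operatorname{Im}x|<\beta\}\times[0,\infty)$. There, $|U(x,p)|\le Me^{\alpha|p|}$. For $|\operatorname{Im}x|<\beta$ and $t\in D$, the solution is holomorphic and*
$$v(x,t)=v_0(x)+\int_0^\infty e^{-p/t}\,U(x,p)\,dp .$$

**(c) Gevrey asymptotics.** *Let $|\operatorname{Im}x|<\beta$, $0<R\le(\beta-|\operatorname{Im}x|)^2/4$ and $A=Me^{\alpha R}$. The coefficients of the formal power series solution are $v_m(x)=\partial_p^{m-1}U(x,0)$ for $m\ge1$. For $m\ge 1$, $N\ge0$ and $t\in D$,*
$$|v_m(x)|\le\frac{A\,(m-1)!}{R^{m-1}},\qquad \Big|v(x,t)-\sum_{m=0}^Nv_m(x)t^m\Big|\le\frac{A\,N!\,(|t|/R)^N}{\operatorname{Re}(1/t)-\alpha}. \tag{8}$$
*In particular, for real $x$ take $R=\beta^2/4$, $B_0=4/\beta^2$ and $A_0=2eAR$. Then $|v_m(x)|\le m!\,A_0B_0^m$ for $m\ge1$. If $0<t\le\min(R,1/(2\alpha))$ and $N=\lfloor 1/(B_0t)\rfloor$, the remainder in (8) is at most $A_0N^{-1/2}e^{-N}$.*

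### Previous results

Existence and Borel summability under these hypotheses are due to Costin and Tanveer [1, Theorems 1.1 and 1.2]. Their proof has three stages.

1. They solve an integral equation with a Bessel kernel for real $p\ge0$.
2. They bound all Taylor coefficients at $p=0$ by induction.
3. By a second induction, they bound all derivatives at every $p>0$, and then patch the Taylor series together.

The inductions rely on an appendix of weighted convolution inequalities. The second also uses uniform asymptotics of Bessel functions of large order.

Costin, Luo and Tanveer [2] developed the method on the torus, and Rosenblatt and Tanveer [3] extended it to the Boussinesq system. I know of no later simplification. A standard alternative route to Borel summability, used for other equations in [4], is to construct the solution in $D$, prove remainder estimates of every order, and invoke the Nevanlinna–Sokal theorem [5].

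In [1] the constant $B_0$ exceeds $6/\beta^2$ and grows with the size of the data. Remark 1.5 of that paper suggests, on formal grounds, that it should depend only on $\beta$. Independence of the size of the data is proved in [3, Theorem 2.2(ii)] for data with finitely many Fourier modes.

### What is new

We solve the Borel-plane equation on all of $\Omega$ at once, measuring $\hat U(p)$ with the weight $e^{b(p)|k|}$. An elementary energy inequality shows that this weight absorbs the growth at complex $p$. The iterates are holomorphic, so their limit is holomorphic too. This removes stages 2 and 3, the appendix, and all Bessel functions. No summability theorem is used, and no result from the references is needed.

The theorem gives both main theorems of [1], with explicit constants $A_0,B_0$ in place of those produced by the induction there. It improves them in two ways.

* The domain (7) and the constant $B_0=4/\beta^2$ do not depend on the size of the data. This confirms the suggestion in [1, Remark 1.5]. Section 5 shows that this $B_0$ cannot be lowered in our estimate.
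* The condition on $\alpha$ in [1, Lemma 2.8] is (3) with about $30c_\mu$ in place of $4c_\mu$. Every $\alpha$ allowed there is therefore allowed here.

The Borel-plane equation and the use of an exponentially weighted $L^1$ norm come from [1]. Estimates along complex rays appear in [2] for the transforms dual to $1/t^n$ with $n\ge2$. The passage from the linear heat equation to a wave equation in $\sqrt p$ is classical; see [6, §3], and [7] for summability in that case. Exponential Fourier weights of varying width are familiar from Foias and Temam [8].

## 2. The energy estimate

Integrals from $0$ to $p$ are taken along the segment. The equation in the next lemma is the Borel transform of a single forced heat mode, as Section 4 will confirm.

**Lemma.** *Let $\kappa\ge0$ and $y_0\in\mathbb C^3$, and let $H:\Omega\to\mathbb C^3$ be regular. The equation*
$$pY(p)=p\,y_0+\int_0^p(p-q)\big(\kappa H(q)-\kappa^2Y(q)\big)\,dq \tag{9}$$
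*has exactly one regular solution. For $p\in\Omega$ it satisfies*
$$e^{\kappa b(p)}|Y(p)|\le e^{\kappa\beta}|y_0|+2|p|^{1/2}\int_0^1e^{\kappa b(r^2p)}|H(r^2p)|\,dr. \tag{10}$$

*Proof.* Write (9) as $Y=y_0+K(\kappa H-\kappa^2Y)$, where $KF(p)=p\int_0^1(1-s)F(sp)\,ds$. The operator $K$ preserves regularity, and
$$|K^nF(p)|\le\frac{|p|^n}{n!}\max_{[0,p]}|F|.$$
Hence the series
$$Y=\sum_{n\ge0}(-\kappa^2K)^n(y_0+\kappa KH) \tag{11}$$
converges uniformly on bounded subsets of $\Omega$ and is the unique regular solution. Differentiating (9) along rays gives, for $p\ne0$,
$$pY''+2Y'+\kappa^2Y=\kappa H,\qquad Y'(p)=\int_0^1s\,(\kappa H-\kappa^2Y)(sp)\,ds .$$
In particular, $Y'$ is bounded near $0$.

If $\kappa p=0$, then $Y(p)=y_0$ and (10) is clear. Otherwise fix $p$ and put
$$y(r)=Y(r^2p),\qquad h(r)=4\kappa p\,H(r^2p),\qquad \omega=2\kappa\sqrt p,\qquad \gamma=|\operatorname{Im}\omega| .$$
Then $y$ is a damped oscillator:
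$$y''+\frac3r\,y'+\omega^2y=h\quad(0<r\le1),\qquad y(0)=y_0,\quad y'(0)=0 .$$
For $\varepsilon>0$, let $E=(|y'|^2+|\omega y|^2+\varepsilon)^{1/2}$. Since $\big||\omega|^2-\omega^2\big|=2\gamma|\omega|$,
$$
\begin{aligned}
EE'&=-\frac3r|y'|^2+\operatorname{Re}\big\langle(|\omega|^2-\omega^2)y+h,\;y'\big\rangle\\
&\le2\gamma\,|\omega y|\,|y'|+|h|\,|y'|\;\le\;\gamma E^2+|h|E .
\end{aligned}
$$
Thus $(e^{-\gamma r}E)'\le e^{-\gamma r}|h|$. Integrating over $[0,1]$ and letting $\varepsilon\to0$ gives
$$e^{-\gamma}|\omega|\,|Y(p)|\le|\omega|\,|y_0|+\int_0^1e^{-\gamma r}|h(r)|\,dr .$$
Multiply by $e^{\kappa\beta}/|\omega|$ and use $\kappa\beta-\gamma r=\kappa\,b(r^2p)$. This gives (10). ∎

## 3. The contraction

Consider Borel functions $F:\mathbb R^3\times\Omega\to\mathbb C^3$ that are regular in $p$ for each $k$. Define
$$F^\sharp(\rho)=\sup_{p\in\Omega,\ |p|\le\rho}\|F(p)\|_{\mu,b(p)},\qquad \|F\|_{\mathcal X}=\int_0^\infty e^{-\alpha\rho}F^\sharp(\rho)\,d\rho ,$$
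and let $\mathcal X$ be the space of those $F$ with finite norm. Because $F^\sharp$ is nondecreasing,
$$F^\sharp(\rho)\le\alpha e^{\alpha\rho}\|F\|_{\mathcal X}. \tag{12}$$
So a series with $\sum\|F_n\|_{\mathcal X}<\infty$ converges uniformly for bounded $p$, and its sum is regular. Since $(\sum F_n)^\sharp\le\sum F_n^\sharp$, it also converges in norm. Thus $\mathcal X$ is a Banach space.

Below, $*$ denotes convolution on $[0,\infty)$. The functional $g\mapsto\int_0^\infty e^{-\alpha\rho}g(\rho)\,d\rho$ turns convolutions into products, and it sends $\rho^{-1/2}$ to $\sqrt{\pi/\alpha}$.

**The linear term.** For $g\in X_{\mu,\beta}$ and $H\in\mathcal X$, let $S(g,H)(k,\cdot)$ be the solution of (9) with $\kappa=|k|$, $y_0=g(k)$ and source $H(k,\cdot)$. By (11), it is Borel and depends linearly on the pair $(g,H)$. Multiply (10) by $(1+|k|)^\mu$, substitute $s=r^2|p|$ and take suprema:
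$$S(g,H)^\sharp(\rho)\le\|g\|_{\mu,\beta}+\int_0^\rho\frac{H^\sharp(s)}{\sqrt s}\,ds\le\|g\|_{\mu,\beta}+\int_0^\rho\frac{H^\sharp(s)}{\sqrt{\rho-s}}\,ds .$$
The second inequality follows by integrating
$$\big(H^\sharp(s)-H^\sharp(\rho-s)\big)\big(s^{-1/2}-(\rho-s)^{-1/2}\big)\le0,$$
which holds because $H^\sharp$ is nondecreasing. Therefore
$$\|S(g,H)\|_{\mathcal X}\le\alpha^{-1}\|g\|_{\mu,\beta}+\sqrt{\pi/\alpha}\;\|H\|_{\mathcal X}. \tag{13}$$

**The nonlinear term.** For $F,G\in\mathcal X$, put
$$Q_*(F,G)(p)=p\int_0^1Q\big(F(sp),G((1-s)p)\big)\,ds,$$
$$H_F=Q(\hat v_0,F)+Q(F,\hat v_0)+Q_*(F,F).$$
These functions are regular in $p$. Indeed, their integrands are regular and, for bounded $p$, are dominated by a multiple of $(1+|k'|)^{-\mu}$. Applying (2) with $b=b(p)$, and then (4), we obtain
$$Q_*(F,G)^\sharp\le c_\mu\,F^\sharp*G^\sharp,\qquad Q(\hat v_0,F)^\sharp\le c_\mu a_0F^\sharp,\qquad Q(F,\hat v_0)^\sharp\le c_\mu a_0F^\sharp .$$
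Since $Q_*(F,F)-Q_*(G,G)=Q_*(F-G,F)+Q_*(G,F-G)$, it follows that
$$\|H_F-H_G\|_{\mathcal X}\le c_\mu\big(2a_0+\|F\|_{\mathcal X}+\|G\|_{\mathcal X}\big)\|F-G\|_{\mathcal X}. \tag{14}$$

**The fixed point.** Let $\mathcal N(F)=S(\hat v_1,H_F)$. By (13), (14) and (3), the Lipschitz constant of $\mathcal N$ on the ball $\|F\|_{\mathcal X}\le2a_1/\alpha$ is at most
$$2c_\mu\sqrt{\pi/\alpha}\,(a_0+2a_1/\alpha)\le\tfrac12 .$$
Also $\|\mathcal N(0)\|_{\mathcal X}\le a_1/\alpha$. So $\mathcal N$ maps this ball into itself and has a fixed point $\hat U$ there. By (12), $\hat U$ satisfies (5). By construction,
$$p\,\hat U(p)=p\,\hat v_1+\int_0^p(p-q)\big(|k|H_{\hat U}(q)-|k|^2\hat U(q)\big)\,dq. \tag{15}$$

## 4. Proof of the theorem

### Part (a)

**Existence.** Define $\hat v$ by (6), and let $w=\hat v-\hat v_0$. For $p\ge0$ we have $b(p)=\beta$. So, by (5), integration against $\hat U$ is a bounded linear map from $L^1([0,\infty),e^{\alpha p}dp)$ to $X_{\mu,\beta}$. The map $t\mapsto e^{-p/t}$ is holomorphic from $D$ into this $L^1$ space. Hence $w:D\to X_{\mu,\beta}$ is holomorphic, and
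$$\|w(t)\|_{\mu,\beta}\le\frac{2a_1}{\operatorname{Re}(1/t)-\alpha}.$$
In particular, $\hat v(t)\to\hat v_0$ as $t\downarrow0$.

Multiply (15) by $e^{-p/t}$ and integrate over $p\ge0$. All integrals converge absolutely by (5). The functions $p\hat U$, $p$ and $H_{\hat U}$ have transforms $t^2w_t$, $t^2$ and $Q(\hat v,\hat v)-Q(\hat v_0,\hat v_0)$, respectively. After dividing by $t^2$, we get
$$w_t=\hat v_1+|k|\big(Q(\hat v,\hat v)-Q(\hat v_0,\hat v_0)\big)-|k|^2w .$$
By the definition of $\hat v_1$, this is (1).

**Regularity.** Every solution on $[0,T]$ satisfies Duhamel's formula
$$\hat v(t)=e^{-|k|^2t}\hat v_0+\int_0^te^{-|k|^2(t-s)}\big(|k|Q(\hat v(s),\hat v(s))+\hat f\big)\,ds. \tag{16}$$
The integral $J_\tau=\int_0^\tau e^{-|k|^2s}ds$ is at most $\min(\tau,|k|^{-2})$, so
$$(1+|k|)^2J_\tau\le2(1+\tau),\qquad |k|J_\tau\le\sqrt\tau. \tag{17}$$
Suppose $\hat v$ is bounded on $[0,T]$ in $X_{\nu,\beta}$, where $\nu\in\{\mu,\mu+1\}$. By (2), the source in (16) is bounded in $X_{\nu-1,\beta}$. By (17), $\hat v$ is then bounded in $X_{\nu+1,\beta}$. Two applications show that our solution is bounded in $X_{\mu+2,\beta}$ for $T<1/\alpha$.

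By (1), $\hat v_t$ is then bounded in $X_{\mu,\beta}$. Since $\mu>3$, dominated convergence shows that $v$, $\nabla v$, $\nabla^2v$ and $v_t$ are continuous. Formula (16) also gives $k\cdot\hat v=0$. Thus $v$ is a classical solution.

**Uniqueness.** Suppose two solutions are bounded by $L$ in $X_{\mu,0}$ and agree on $[0,t_0]$. Let $d$ be the supremum of the $X_{\mu,0}$ norm of their difference over $[t_0,t_0+\tau]\cap[0,T]$. By (2), (16) and (17),
$$d\le2c_\mu L\sqrt\tau\,d .$$
So $d=0$ if $2c_\mu L\sqrt\tau<1$. Starting from $t_0=0$, finitely many such steps cover $[0,T]$. For real data, $\bar v$ is also a solution on $[0,T]$, so $v$ is real there.

### Part (b)

If $|\operatorname{Im}x|<b(p)$, then (5) gives
$$|e^{ik\cdot x}\hat U(k,p)|\le2a_1e^{\alpha|p|}(1+|k|)^{-\mu}.$$
Hence $U(x,p)=\int e^{ik\cdot x}\hat U(k,p)\,dk$ is holomorphic in (7) and bounded by $Me^{\alpha|p|}$. The representation of $v$ follows from (6) by Fubini's theorem. The integral converges locally uniformly for $|\operatorname{Im}x|<\beta$ and $t\in D$, so $v$ is holomorphic there.

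### Part (c)

Near $p=0$, write $\hat U=\sum_{m\ge1}\hat v_m\,p^{m-1}/(m-1)!$, so that $v_m=\partial_p^{m-1}U(\cdot,0)$. Comparing coefficients in (15) recovers the $\hat v_1$ defined above and gives
$$(m+1)\hat v_{m+1}=-|k|^2\hat v_m+|k|\sum_{j=0}^mQ(\hat v_j,\hat v_{m-j})\qquad(m\ge1). \tag{18}$$
This is the recursion for the formal power series solution of (1).

For $p\ge0$ and $|\zeta|<R$,
$$\big(2\operatorname{Im}\sqrt{p+\zeta}\,\big)^2=2\big(|p+\zeta|-p-\operatorname{Re}\zeta\big)\le4|\zeta|<(\beta-|\operatorname{Im}x|)^2 .$$
So $(x,p+\zeta)$ lies in (7), and Cauchy's inequality gives
$$|\partial_p^NU(x,p)|\le A\,N!\,R^{-N}e^{\alpha p}\qquad(p\ge0).$$
At $p=0$ this is the first bound in (8). The second follows from $N$ integrations by parts:
$$v(x,t)-\sum_{m=0}^Nv_m(x)t^m=t^N\int_0^\infty e^{-p/t}\,\partial_p^NU(x,p)\,dp .$$

Finally, let $0<t\le\min(R,1/(2\alpha))$ and $N=\lfloor R/t\rfloor$. Then $t/R\le1/N$ and $(1/t-\alpha)^{-1}\le2t\le2R/N$. Since $N!\le e\sqrt N\,(N/e)^N$, the remainder is at most $2eAR\,N^{-1/2}e^{-N}$. ∎

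## 5. The constant $4/\beta^2$ cannot be lowered

This section is not needed for the proof. Let $\beta>0$ and $f=0$, and take the real, divergence-free data
$$\hat v_0(k)=\varepsilon\,(1+|k|)^{-\mu-2}e^{-\beta|k|}P_ke_1,\qquad e_1=(1,0,0).$$
For small $\varepsilon$ we may take $\alpha=1$, and then our constant $A_0$ is $O(\varepsilon)$.

Suppose that $|v_m(0)|\le C\varepsilon\,m!\,B^m$ for all $m\ge1$ and all small $\varepsilon>0$, with $B$ and $C$ fixed. By (18), $v_m=\Delta^mv_0/m!+O(\varepsilon^2)$ for each fixed $m$. The spherical mean of $e_1\cdot P_ke_1$ is $2/3$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ therefore gives
$$\frac{8\pi}3\int_0^\infty\frac{r^{2m+2}e^{-\beta r}}{(1+r)^{\mu+2}}\,dr\le C\,(m!)^2B^m .$$
For $2m\ge\mu$, the integral is at least
$$2^{-\mu-2}\int_1^\infty r^{2m-\mu}e^{-\beta r}dr\ge2^{-\mu-2}\big(\Gamma(2m-\mu+1)\,\beta^{\mu-2m-1}-1\big).$$
Stirling's formula now forces $B\ge4/\beta^2$.

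## References

[1] O. Costin and S. Tanveer, *Borel summability of Navier–Stokes equation in $\mathbb R^3$ and small time existence*, arXiv:math/0612063 (2006). Statement numbers refer to this version.

[2] O. Costin, G. Luo and S. Tanveer, *Integral formulation of 3-D Navier–Stokes and longer time existence of smooth solutions*, arXiv:0808.3721.

[3] H. Rosenblatt and S. Tanveer, *Existence, uniqueness, analyticity, and Borel summability for Boussinesq equations*, arXiv:1310.4028.

[4] N. Nikolaev, *Borel summability for nonlinear differential systems on characteristic domains*, arXiv:2201.04526, version of November 2026.

[5] A. D. Sokal, *An improvement of Watson's theorem on Borel summability*, J. Math. Phys. 21 (1980), 261–263.

[6] O. Costin and S. Tanveer, *Analyzability in the context of PDEs and applications*, arXiv:math/0608312.

[7] D. A. Lutz, M. Miyake and R. Schäfke, *On the Borel summability of divergent solutions of the heat equation*, Nagoya Math. J. 154 (1999), 1–29.

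[8] C. Foias and R. Temam, *Gevrey class regularity for the solutions of the Navier–Stokes equations*, J. Funct. Anal. 87 (1989), 359–369.
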